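# Optimal modulus-free bounds on continuous Scott rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Chen bounded the continuous Scott rank of a metric structure by the Church–Kleene ordinal of three reals: a presentation, the language, and the weak modulus. We show that for universal weak moduli the presentation alone suffices, and we determine when this bound is attained. For languages with linear moduli, we find the optimal bound for every shift-increasing weak modulus, however complicated its code. It is always the first or the second admissible ordinal above $\omega$, relative to the presentation and the language. Both cases occur for computable metric spaces. Without either hypothesis, there is no countable bound independent of the weak modulus.

## 1. Introduction

Let $L$ be a countable metric language, $M$ a separable $L$-structure, and $D$ a countable dense pre-structure of $M$. We identify $D$ with a real coding the tables of its symbols. The moduli of continuity of the symbols are coded separately, by a real $\hat L$.

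### Known results

Ben Yaacov, Doucha, Nies and Tsankov [1] attached to each weak modulus $\Omega$ a Scott rank $\mathrm{SR}_\Omega(M)$ and proved that it is countable. To my knowledge, the best previous effective bound is Chan and Chen's analogue [2] of Nadel's theorem [3]:
$$\mathrm{SR}_\Omega(M)\le \omega_1^{\hat L\oplus\hat\Omega\oplus D}.\tag{1}$$
Here $\hat\Omega$ codes $\Omega$. As $\Omega$ varies, the right side is unbounded in $\omega_1$, even for a fixed computable metric space.

Related work treats different invariants: Hjorth rank [4], a rank based on definability of orbits [5], and the classical Scott rank of metric spaces [6, 7].

### New results

Write $t^{(m)}$ for the constant sequence with value $t$ and length $m\le\omega$, and $\mathbf e_i$ for the $i$-th unit vector. For a finite, possibly empty, sequence $\gamma$, put
$$H(\gamma,t)=\Omega(\gamma^\frown t^{(\omega)}).$$
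We use the following terms.

- $L$ is **linear** if the modulus of each symbol is a linear function. The language of pure metric spaces is linear. Any structure with Lipschitz symbols can be given a linear language.
- $\Omega$ is **shift-increasing** if $\Omega(\delta')\le\Omega(\delta)$ whenever $\delta'$ is a subsequence of $\delta$. This condition comes from [1], and the Lipschitz and universal weak moduli of [1] satisfy it.
- A number $t>0$ is a **jump** of $\Omega$ if some function $H(\gamma,\cdot)$ is discontinuous at $t$.
- A number $t$ is **$z$-critical** if $\{q\in\mathbb Q:q<t\}$ is $\Pi^1_1(z)$ but not $\Delta^1_1(z)$. There are only countably many such numbers.

Let $\mathcal O^z$ be the hyperjump of $z$. Then $\omega_2^z:=\omega_1^{\mathcal O^z}$ is the second $z$-admissible ordinal above $\omega$.

**Theorem A.** *Let $z$ be a real and let $\Omega\not\equiv0$ be a shift-increasing weak modulus. Consider all structures in linear languages with $\hat L\oplus D\le_T z$. The largest value of $\mathrm{SR}_\Omega$ among them is*
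$$\begin{cases}\omega_2^z&\text{if $\Omega$ has a $z$-critical jump,}\\ \omega_1^z&\text{otherwise.}\end{cases}$$
*Both cases occur. In particular, there are a computable discrete metric space $X$ of diameter $1$ and a shift-increasing $\Omega\le1$ with $\mathrm{SR}_\Omega(X)=\omega_2^{\mathrm{CK}}$.*

No effectivity is assumed of $\Omega$. Thus, for linear $L$ and **every** shift-increasing $\Omega$,
$$\mathrm{SR}_\Omega(M)\le\omega_2^{\hat L\oplus D}.$$
The bound drops to $\omega_1^{\hat L\oplus D}$ if $\Omega$ has no jumps. By subadditivity, there are no jumps if $\lim_{t\to0}\Omega(t^{(\omega)})=0$ or if $\Omega(1^{(\omega)})=\infty$. This covers every positively homogeneous shift-increasing $\Omega$.

For arbitrary languages, call $\Omega$ **strong for $L$** if one of the following holds.

- **(S1)** For every atomic $\varphi$ and every $C>0$, all large $i$ satisfy $\Omega(t\mathbf e_i)\ge C\Delta_\varphi(t,\dots,t)$ for all $t$. Here $\Delta_\varphi$ is the canonical modulus of $\varphi$.
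- **(S2)** $L$ is linear and $\Omega(1^{(\omega)})=\infty$.

Every universal weak modulus in the sense of [1] is strong (see §4). Let $\mathrm{Orb}(D)$ be the set of all $(\bar a,\bar b,\gamma)\in D^n\times D^n\times\mathbb Q^n$, for $n\ge1$, such that some $f\in\mathrm{Aut}(M)$ satisfies $d(fa_i,b_i)<\gamma_i$ for all $i<n$.

**Theorem B.** *If $\Omega$ is strong for $L$, in particular if it is universal, then*
$$\mathrm{SR}_\Omega(M)\le\omega_1^D.$$
*Equality holds if and only if $\mathrm{Orb}(D)$ is not hyperarithmetic in $D$. If it is hyperarithmetic in $D$, then a single ordinal below $\omega_1^D$ bounds the ranks for all strong $\Omega$.*

The last theorem shows that neither hypothesis of Theorem A can be dropped, and that $\hat L$ is needed there.

**Theorem C.** *In each of the following settings there is a single computable discrete structure whose Scott ranks are unbounded in $\omega_1$.*

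*(a) The structure is a pure metric space, and $\Omega$ ranges over all weak moduli.*

*(b) The language is fixed and computable, but not linear, and $\Omega$ ranges over shift-increasing weak moduli without jumps.*

*(c) The weak modulus is $\Omega(\delta)=\sup_i\delta_i$, and the linear moduli assigned to the symbols vary.*

For the upper bounds, we express the limiting back-and-forth distance through an object that does not depend on $\Omega$. Any one lower bound on that distance then holds on a simply definable set of moduli containing $\Omega$. We apply $\Sigma^1_1$-boundedness to this whole set. For standard facts of hyperarithmetic theory, see [8].

## 2. Preliminaries

### Definitions

We follow [1]. Put $\mathbb R_+=[0,\infty)$, and pad finite sequences with zeros when necessary.

A *modulus* is a continuous, nondecreasing, subadditive function $\mathbb R_+^n\to\mathbb R_+$ vanishing at $0$. A *weak modulus* is a function $\Omega:\mathbb R_+^\omega\to[0,\infty]$ that restricts to a modulus on each $\mathbb R_+^n$ and satisfies $\Omega(\delta)=\sup_n\Omega(\delta|n)$; compare [1, Lemma 2.3]. It is lower semicontinuous.

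The canonical modulus $\Delta_\varphi$ of an atomic formula is obtained by composing the moduli of its symbols, with $\Delta_d(\delta_0,\delta_1)=\delta_0+\delta_1$. It is linear if $L$ is linear.

A *basic formula* is $\chi(\varphi_1,\dots,\varphi_k)$, where the $\varphi_l$ are atomic and $\chi$ is a continuous real function on the product of their intervals of values. As in [1, §2.2] and [2, §3], it *respects $\Omega$* if
$$|y_l-y_l'|\le\Delta_{\varphi_l}(\delta)\text{ for all }l\quad\Longrightarrow\quad|\chi(y)-\chi(y')|\le\Omega(\delta).$$

For $\bar a,\bar b\in M^n$, let $r_0(\bar a,\bar b)$ be the supremum of $|\psi(\bar a)-\psi(\bar b)|$ over basic $\psi(x_0,\dots,x_{n-1})$ respecting $\Omega$. Take suprema at limit ordinals, and put
$$r_{\alpha+1}(\bar a,\bar b)=\max\Big\{\sup_c\inf_{c'}r_\alpha(\bar ac,\bar bc'),\ \sup_c\inf_{c'}r_\alpha(\bar ac',\bar bc)\Big\}.$$
Write $\mathbf d(\bar a,\bar b)=(d(a_i,b_i))_{i<n}$. By [1, Lemmas 3.2 and 3.3], the $r_\alpha$ are pseudometrics bounded by $\Omega(\mathbf d(\bar a,\bar b))$. They increase with $\alpha$ and stabilize at a function $r_\infty$. The rank $\mathrm{SR}_\Omega(M)$ is the least $\alpha$ with $r_\alpha=r_{\alpha+1}$, equivalently with $r_\alpha=r_\infty$. By continuity, all tuples and quantifiers may be restricted to $D$.

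Throughout, $B$ is a positive integer bounding the diameter of $M$.

**Normalization.** In [2], predicates and connectives take values in $[0,1]$. This replaces $r_\alpha$ by $\min(1,r_\alpha)$: compose connectives with maps $y\mapsto\min(1,(y-c)^+)$ and use induction. Truncation cannot increase the rank, so all our upper bounds hold in that convention too. So do Theorems B and C and the example ending Theorem A. Only the lower bound for a general critical jump needs the convention of [1].

### Positions

A *position* is a pair $\pi=(\bar a,\bar b)\in D^n\times D^n$. A *challenge* is an element of $D$ together with a side, left or right. An *answer* is a position of length $n+1$ that extends $\pi$ and has that element last on that side. The recursion gives two facts.

- **(G1)** If $r_{\alpha+1}(\pi)<q$, every challenge has an answer with $r_\alpha<q$. If $r_\infty(\pi)<q$, any infinite sequence of challenges can be answered while keeping $r_0\le r_\infty<q$.
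- **(G2)** Suppose a set $\mathcal B$ of positions contains an answer to every challenge to each of its members. If $r_0\le q$ on $\mathcal B$, then $r_\infty\le q$ on $\mathcal B$.

Write $\mathrm{dis}_\varphi=|\varphi(\bar a)-\varphi(\bar b)|$. The next lemma uses a subadditive envelope, as does [2, §3].

**Lemma 1.** *A position of length $n$ has $r_0\le q$ if and only if the following holds. For every $q'>q$ and every finite set $\Phi$ of atomic formulas in $x_0,\dots,x_{n-1}$, there are finitely many vectors $\delta^j\in\mathbb Q_+^n$ with*
$$\sum_j\Omega(\delta^j)<q',\qquad \mathrm{dis}_\varphi\le\sum_j\Delta_\varphi(\delta^j)\quad(\varphi\in\Phi).$$

*Proof.* Real vectors may be used instead of rational ones, since we can round up slightly. Put $y^a=(\varphi(\bar a))_{\varphi\in\Phi}$ and $y^b=(\varphi(\bar b))_{\varphi\in\Phi}$.

Suppose the condition holds, and let $\chi((\varphi)_{\varphi\in\Phi})$ respect $\Omega$. Move monotonically from $y^a$ to $y^b$ in steps, with the $j$-th step changing coordinate $\varphi$ by at most $\Delta_\varphi(\delta^j)$. That step changes $\chi$ by at most $\Omega(\delta^j)$. Hence $r_0\le q$.

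For the converse, discard formulas with $\Delta_\varphi\equiv0$, since they have $\mathrm{dis}_\varphi=0$. The others satisfy $\Delta_\varphi(t^{(n)})>0$ for every $t>0$. For $y\in\mathbb R^\Phi$, define
$$N(y)=\inf\Big\{\sum_j\Omega(\delta^j):|y_\varphi|\le\sum_j\Delta_\varphi(\delta^j)\text{ for all }\varphi\in\Phi\Big\}.$$
This function is finite, even and subadditive, and it tends to $0$ at $0$. So $\chi(y)=N(y-y^b)$ satisfies $|\chi(y)-\chi(y')|\le N(y-y')$. It is therefore continuous and gives a basic formula respecting $\Omega$. Thus $N(y^a-y^b)\le r_0\le q$. ∎

A sequence $\delta$ **covers** a pair of finite or infinite sequences if $\mathrm{dis}_\varphi\le\Delta_\varphi(\delta)$ for every atomic $\varphi$ in the corresponding variables. If $\delta$ covers a position, that position has $r_0\le\Omega(\delta)$. If $\delta$ covers $(a,b)$, then $\delta\circ\sigma$ covers $(a\circ\sigma,b\circ\sigma)$ for any map $\sigma$ of indices, by substitution of variables.

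**Lemma 2.** *Let $L$ be linear and $r_\infty(\pi)<q$. Any infinite sequence of challenges can be answered so that the resulting pair $(a,b)$ has a cover $\delta\in[0,3B]^\omega$ with $\Omega(\delta)\le q$.*

*Proof.* Answer using (G1). Fix a large $m$ and a finite set $\Phi$ of atomic formulas in $x_0,\dots,x_{m-1}$, closed under substitutions among these variables. Add up the vectors given by Lemma 1. By linearity and subadditivity, their sum $\delta$ satisfies $\Omega(\delta)<q$ and $\mathrm{dis}_\varphi\le\Delta_\varphi(\delta)$ for $\varphi\in\Phi$.

We claim that $\delta_i'=\min(\delta_i,3B)$ satisfies the same inequalities. This is clear if all $\delta_i\ge B$, since then $\delta'\ge\mathbf d(a|m,b|m)$. Otherwise choose $k$ with $\delta_k<B$, and let $I=\{i:\delta_i>3B\}$. Given $\varphi\in\Phi$, write $\Delta_\varphi(\delta)=\sum c_i\delta_i$. Form $\varphi'$ by substituting $x_k$ for each $x_i$ with $i\in I$. Then
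$$\mathrm{dis}_\varphi\le2B\sum_{i\in I}c_i+\mathrm{dis}_{\varphi'}\le(2B+\delta_k)\sum_{i\in I}c_i+\sum_{i\notin I}c_i\delta_i\le\Delta_\varphi(\delta').$$

The conditions $\Omega(\delta)\le q$ and $\mathrm{dis}_\varphi\le\Delta_\varphi(\delta)$ are closed. We have shown that they are finitely satisfiable in the compact space $[0,3B]^\omega$. ∎

### Boundedness

Fix $D$. A **parameter** $p$ codes a weak modulus together with an assignment of moduli to the symbols that $M$ respects. Moduli are coded by their values at rational points. Write $r^p_\alpha$ for the resulting pseudometrics.

The set of parameters is arithmetical in $D$, as are the conditions "linear", "shift-increasing" and "strong". All of these can be checked using finitely supported rational vectors and tuples from $D$. By Lemma 1, the relation $r_0^p(\pi)<q$ is arithmetical in $(p,D)$ for rational $q$.

The next lemma is a form of Spector's boundedness argument.

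**Lemma 3.** *Let $D\le_Ty$. Let $\mathcal S$ be a $\Sigma^1_1(y)$ set of triples $(p,\pi,q)$ with $q\in\mathbb Q$ and $r^p_\infty(\pi)>q$. Then some $\alpha<\omega_1^y$ satisfies $r^p_\alpha(\pi)\ge q$ for all triples in $\mathcal S$.*

*Proof.* Suppose not. For a $y$-computable linear order $\prec$, consider the following $\Sigma^1_1(y)$ statement. There are $(p,\pi,q)\in\mathcal S$ and sets of positions $Z_e$, indexed by the field of $\prec$, such that:

- $\pi\in Z_e$, and $r_0^p<q$ on $Z_e$;
- if $e'\prec e$, every challenge to a member of $Z_e$ has an answer in $Z_{e'}$.

If $\prec$ is a well-order of type $\alpha$, the statement is true. Choose a triple with $r_\alpha^p(\pi)<q$, let $|e|$ be the height of $e$, and put $Z_e=\{r^p_{|e|}<q\}$.

If $\prec$ is ill-founded, the statement is false. Otherwise the union of the $Z_e$ along a descending sequence would give $r^p_\infty(\pi)\le q$ by (G2).

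So the set of indices of $y$-computable well-orders is $\Sigma^1_1(y)$. This contradicts its $\Pi^1_1(y)$-completeness. ∎

## 3. The upper bound in Theorem A

Let $L$ be linear and $\Omega$ shift-increasing. Every bounded $\delta\in\mathbb R_+^\omega$ satisfies
$$H(\delta|n,\limsup_i\delta_i)\le\Omega(\delta).\tag{2}$$
This is clear if the limit superior is $0$. For $0\le t<\limsup\delta_i$, the sequence $(\delta|n)^\frown t^{(\omega)}$ is dominated by a subsequence of $\delta$. Lower semicontinuity then gives (2).

For a position $\pi$ of length $n$, let $W_\pi$ be the set of $(\gamma,t)\in\mathbb R_+^n\times\mathbb R_+$ for which there exist:

- a pair $(a,b)\in D^\omega\times D^\omega$ extending $\pi$, in which both sequences list every element of $D$ infinitely often;
- a cover $\delta$ of $(a,b)$ with $\delta|n\le\gamma$ and $\limsup\delta_i\le t$.

The set $W_\pi$ is upward closed and $\Sigma^1_1(\hat L\oplus D)$. It does not depend on $\Omega$.

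**Proposition 4.** *We have*
$$r_\infty(\pi)=\inf\{H(\gamma,t):(\gamma,t)\in W_\pi\}.$$
*The infimum may be restricted to $\gamma\in[0,3B]^n$.*

*Proof.* Suppose $r_\infty(\pi)<q$. Apply Lemma 2 to a sequence that lists each challenge infinitely often. The resulting cover gives $(\delta|n,\limsup\delta_i)\in W_\pi$, with $\delta|n\in[0,3B]^n$. By (2), $H\le q$ at this point.

Conversely, let $a,b,\delta$ witness $(\gamma,t)\in W_\pi$, and let $\varepsilon>0$. Choose $\eta_i>0$ with $\sum_i\Omega(\eta_i\mathbf e_i)<\varepsilon$. Let $\mathcal B$ consist of the positions
$$(\bar a\,a_{j_n}\cdots a_{j_{m-1}},\ \bar b\,b_{j_n}\cdots b_{j_{m-1}}),\qquad m\ge n,$$
such that $\delta_{j_i}\le t+\eta_i$ for $n\le i<m$. Every element of $D$ occurs arbitrarily late on both sides, so $\mathcal B$ contains answers to all challenges. Each member is covered by $\gamma^\frown(t+\eta_n,\dots,t+\eta_{m-1})$, and so has $r_0\le H(\gamma,t)+\varepsilon$. Now apply (G2). ∎

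**Proof of the upper bound.** Suppose $\hat L\oplus D\le_Tz$. Put $y=\mathcal O^z$ if $\Omega$ has a $z$-critical jump, and $y=z$ otherwise. Fix a position $\pi$ of length $n$ and rationals $q<q'<r_\infty(\pi)$. It suffices to find $\alpha<\omega_1^y$ with $r_\alpha(\pi)\ge q$.

Choose $m$ with $\Omega((1/m)^{(n)})<q'-q$, and let
$$\Gamma=\{0,1/m,2/m,\dots,3B\}^n.$$
For $\gamma\in\Gamma$, the set $W_\gamma=\{t:(\gamma,t)\in W_\pi\}$ is a final segment of $\mathbb R_+$. By Proposition 4, $H(\gamma,\cdot)\ge r_\infty(\pi)>q'$ on $W_\gamma$.

Let $\Omega'$ be a variable weak modulus, with associated function $H'$. For each $\gamma\in\Gamma$ we find a $\Delta^1_1(y)$ condition $C_\gamma$ on $\Omega'$ that holds for $\Omega$ and implies
$$H'(\gamma,t)\ge q'\quad\text{for all }t\in W_\gamma.\tag{3}$$
If $W_\gamma$ is empty, no condition is needed. Otherwise let $\tau=\inf W_\gamma$. A rational is below $\tau$ exactly when some larger rational is outside $W_\gamma$. So the left cut of $\tau$ is $\Pi^1_1(z)$. There are two cases.

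*Case 1: $\tau$ is $\Delta^1_1(y)$.* If $\tau\in W_\gamma$, let $C_\gamma$ say that $H'(\gamma,\tau)\ge q'$. If $\tau\notin W_\gamma$, let it say that $H'(\gamma,t)\ge q'$ for all rational $t>\tau$.

*Case 2: $\tau$ is not $\Delta^1_1(y)$.* Since $\mathcal O^z$ computes the cut of $\tau$, we have $y=z$, and $\tau$ is $z$-critical. By the choice of $y$, it is not a jump. So $H(\gamma,\cdot)$ is continuous at $\tau>0$, and some rational $t_0\in(0,\tau)$ has $H(\gamma,t_0)>q'$. Let $C_\gamma$ say that $H'(\gamma,t_0)\ge q'$.

Now consider all shift-increasing $\Omega'$ that satisfy $\Omega'((1/m)^{(n)})<q'-q$ and the finitely many conditions $C_\gamma$. Their codes form a $\Delta^1_1(y)$ set containing $\hat\Omega$.

Take such an $\Omega'$ and any $(\gamma,t)\in W_\pi$ with $\gamma\in[0,3B]^n$. Round $\gamma$ up to $\gamma^+\in\Gamma$. Then $t\in W_{\gamma^+}$, so (3) gives
$$q'\le H'(\gamma^+,t)\le H'(\gamma,t)+\Omega'((1/m)^{(n)}).$$
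By Proposition 4,
$$r_\infty^{\Omega'}(\pi)\ge q'-\Omega'((1/m)^{(n)})>q.$$
Lemma 3, applied to this set of weak moduli with $\hat L$ fixed, gives the required $\alpha$. ∎

## 4. Proof of Theorem B

Among the requirements on a universal weak modulus [1, Definition 5.1] are the following.

- It is shift-increasing.
- Each atomic modulus is dominated by $\delta\mapsto\Omega(0^{(N)\frown}\delta)$ for some $N$.
- Each positive multiple of a finite restriction of $\Omega$ is dominated in the same way.

Apply the second requirement to $\varphi(x_0,\dots,x_0)$, then the third, then the first. This yields (S1), so universal weak moduli are strong.

For universal weak moduli, the next formula is due to [1, §5]. We prove it in the generality we need.

**Proposition 5.** *If $\Omega$ is strong for $L$, then every position satisfies*
$$r_\infty(\bar a,\bar b)=\inf_{f\in\mathrm{Aut}(M)}\Omega(\mathbf d(f\bar a,\bar b)).$$

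*Proof.* The inequality $\le$ follows from $r_\infty(\bar a,f\bar a)=0$ and the triangle inequality. For the converse, let the position have length $n$ and suppose $r_\infty(\bar a,\bar b)<q$.

Enumerate the atomic formulas as $\varphi_0,\varphi_1,\dots$, with $\varphi_0=d(x_0,x_1)$. Put
$$\mu_k(t)=\sum_{l\le k}\Delta_{\varphi_l}(t,\dots,t),$$
so that $\mu_k(t)\ge t$.

*Claim.* For all $k,m$ there is a finite interval $I=[m,m')$ with the following property. Whenever finitely many vectors $\delta^j$ satisfy $\sum_j\Omega(\delta^j)<q$, some $i\in I$ has $\sum_j\mu_k(\delta_i^j)<2^{-k}$.

Under (S1), let $I$ contain an $i$ with $\Omega(t\mathbf e_i)\ge2^kq\,\mu_k(t)$ for all $t$. Under (S2), write $\mu_k(t)=ct$ and $\varepsilon=2^{-k}/c$. Subadditivity gives $\Omega(\varepsilon1_{[m,\infty)})=\infty$, so we can choose $I$ with $\Omega(\varepsilon1_I)\ge q$. Since $\Omega(\sum_j\delta^j)<q$, some $i\in I$ has $\sum_j\delta^j_i<\varepsilon$. This proves the claim.

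Partition $[n,\infty)$ into consecutive intervals $I_0,I_1,\dots$, where $I_k$ satisfies the claim for $k$. List all challenges, each infinitely often, and repeat the $k$-th challenge throughout $I_k$. Use (G1) to obtain $a,b\in D^\omega$.

Fix $K$. Apply Lemma 1 to the initial segment ending with $I_K$, and to all instances of $\varphi_0,\dots,\varphi_K$ in its variables. For $k\le K$, choose $i_k\in I_k$ by the claim. Put $a'_k=a_{i_k}$, $b'_k=b_{i_k}$, and $\gamma_i=\min(B,\sum_j\delta_i^j)$ for $i<n$. Then $\Omega(\gamma)\le q$ and
$$|d(a_i,a_k')-d(b_i,b_k')|\le\gamma_i+2^{-k}\qquad(i<n,\ k\le K).\tag{4}$$
Since $\Delta_\varphi(t_0,\dots,t_s)\le\sum_\nu\Delta_\varphi(t_\nu,\dots,t_\nu)$, we also have
$$|\varphi_l(a'_{k_0},\dots,a'_{k_s})-\varphi_l(b'_{k_0},\dots,b'_{k_s})|\le\sum_\nu2^{-k_\nu}\qquad(l\le k_0,\dots,k_s\le K).\tag{5}$$
By compactness of $[0,B]^n\times\prod_kI_k$, one choice of $\gamma$ and $(i_k)$ works for all $K$.

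Both $a'$ and $b'$ list every element of $D$ infinitely often. By (5) for $\varphi_0$, a subsequence of $a'$ converges exactly when the corresponding subsequence of $b'$ does. Sending the first limit to the second defines a surjective isometry $f$ of $M$. By (5), it preserves all atomic formulas, so it is an automorphism. Applying (4) along a subsequence with $a'_k\to a_i$ gives $d(fa_i,b_i)\le\gamma_i$. Thus $\Omega(\mathbf d(f\bar a,\bar b))\le q$. ∎

**The bound.** Fix a position $\pi=(\bar a,\bar b)$ of length $n$ and a rational $q<r_\infty(\pi)$. Choose $m$ with $\Omega((1/m)^{(n)})<r_\infty(\pi)-q$. Round every vector $\mathbf d(f\bar a,\bar b)$, for $f\in\mathrm{Aut}(M)$, down to the grid $\frac1m\mathbb Z^n$. This gives a finite set $E$ of rational vectors, and $\Omega>q$ on $E$.

Consider all strong parameters $p$ whose weak modulus exceeds $q$ on $E$. Here the moduli of the symbols vary as well. This set is arithmetical in $D$ and contains the given parameter. By Proposition 5, all its members have $r_\infty^p(\pi)>q$. Lemma 3 gives $\alpha<\omega_1^D$ with $r_\alpha(\pi)\ge q$. Hence $\mathrm{SR}_\Omega(M)\le\omega_1^D$.

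**Hyperarithmetic orbits give a smaller uniform bound.** For a strong parameter $p$ with weak modulus $\Omega^p$, Proposition 5 gives
$$r_\infty^p(\bar a,\bar b)=\inf\{\Omega^p(\gamma):(\bar a,\bar b,\gamma)\in\mathrm{Orb}(D)\}$$
on nonempty positions, and $r_\infty^p=0$ on the empty one. Suppose $\mathrm{Orb}(D)$ is $\Delta^1_1(D)$. Then so is the set of all $(p,\pi,q)$ with $p$ strong and $r^p_\infty(\pi)>q$. Lemma 3 gives one $\alpha<\omega_1^D$ with $r_\alpha^p=r_\infty^p$ for all strong $p$.

**A smaller rank gives hyperarithmetic orbits.** Suppose that some strong parameter has rank $\alpha<\omega_1^D$, in either normalization. Then
$$Z=\{p\text{ strong}:\min(1,r^p_\alpha)=\min(1,r^p_{\alpha+1})\}$$
is nonempty. It is $\Delta^1_1(D)$, because $r_\alpha^p$ and $r_{\alpha+1}^p$ are defined uniformly in $p$ by arithmetical recursion along a $D$-computable well-order. For $p\in Z$ we have $\min(1,r_\alpha^p)=\min(1,r_\infty^p)$.

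Fix $p\in Z$. We claim that $(\bar a,\bar b,\gamma)\in\mathrm{Orb}(D)$ if and only if there are $\bar c\in D^n$, a rational $\varepsilon>0$, a map $\sigma:m\to n$ for some $m$, and indices $j_i\in\sigma^{-1}(i)$ such that, for all $i<n$,
$$d(c_i,b_i)+\varepsilon<\gamma_i,\qquad r_\alpha^p(\bar a\circ\sigma,\bar c\circ\sigma)<\min\{1,\Omega^p(\varepsilon\mathbf e_{j_i})\}.\tag{6}$$

If (6) holds, Proposition 5 gives an automorphism $f$ with $d(fa_i,c_i)<\varepsilon$ for all $i$. It witnesses membership in $\mathrm{Orb}(D)$.

Conversely, given a witness $f$, choose $\varepsilon$ with $d(fa_i,b_i)+2\varepsilon<\gamma_i$ for all $i$. Each of (S1) and (S2) implies that $\Omega^p(\varepsilon\mathbf e_j)>0$ for infinitely many $j$. Choose distinct such indices $j_i$ and a corresponding $\sigma$. Then (6) holds for $\bar c$ close enough to $f\bar a$.

Requiring this criterion for all $p\in Z$ gives a $\Pi^1_1(D)$ definition of $\mathrm{Orb}(D)$. Requiring it for some $p\in Z$ gives a $\Sigma^1_1(D)$ definition. This proves Theorem B. ∎

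## 5. The lower bound in Theorem A

### A metric forest

We use a weighted version of the construction of groups from trees due to Makkai [9]; see also Knight and Millar [10].

Let $T\subseteq\omega^{<\omega}$ be a tree and $B$ a positive integer. Let $w:T\to\mathbb Q\cap[0,B/16]$ be nondecreasing along branches. For $l\ge1$, let $G_l$ be the group of finite sets of nodes of length $l$. Its operation is symmetric difference, written $+$, and its zero is $0_l$. Let $\partial:G_{l+1}\to G_l$ be the homomorphism with $\partial\{u\}=\{u|l\}$.

The disjoint union $X=\bigsqcup_lG_l$ is a forest, with edges $\{x,\partial x\}$ and set of roots $G_1$. Put $\|x\|=\max_{u\in x}w(u)$, with $\|0_l\|=0$. Define
$$d(x,\partial x)=B/2+2\|x\|,$$
and give all other pairs of distinct points distance $B$. All nonzero distances lie in $[B/2,B]$. So $X$ is a complete discrete metric space, computable from $(T,w)$.

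For a nonempty $u\in T$, define $f_u(x)=x+\{u|l\}$ for $x\in G_l$ and $l\le|u|$. We need three facts.

**(F1)** The map $f_u$ is a graph automorphism of the first $|u|$ levels. It changes distances by at most $2w(u)$. If $u\subseteq v$, then $f_u\subseteq f_v$.

These statements follow from the definitions and the inequality $\|x+y\|\le\|x\|+\|y\|$.

**(F2)** Let $s$ be a node of length $1$, and let $g_1=\{s\},g_2,\dots$ be a walk in $X$ with $g_{l+2}\ne g_l$ for all $l$. Then $\partial g_{l+1}=g_l$ for all $l$, and $T$ has an infinite branch $\beta$ through $s$ with $\beta|l\in g_l$ for all $l\ge1$.

Indeed, a walk from a root that never backtracks moves away from the root at every step. Also, every member of $\partial g_{l+1}$ has a child in $g_{l+1}$.

For a subtree $S\subseteq T$, let $\mathrm{rk}_S$ be the usual tree rank, with value $\infty$ at nodes lying on an infinite branch of $S$.

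**(F3)** Suppose that for each $u\in S$ extending $s$ we have a set $\mathcal P_u$ of positions, in some fixed structure, on which $r_0\le q$. Suppose every challenge to a member of $\mathcal P_u$ has an answer in $\mathcal P_v$ for all sufficiently long extensions $v\in S$ of $u$. Then $r_\alpha\le q$ on $\mathcal P_u$ whenever $\mathrm{rk}_S(u)\ge\omega\cdot\alpha$.

This follows by induction on $\alpha$. At a successor step, a node of rank at least $\omega\cdot\alpha+\omega$ has arbitrarily long extensions of rank at least $\omega\cdot\alpha$.

### Choosing the tree

Let $\lambda$ be the ordinal claimed in Theorem A. We choose $B$, a $z$-computable pair $(T,w)$, a rational vector $\gamma\in[0,B/16]^n$, and numbers $t,q$. With $S=\{u\in T:w(u)\le t\}$, they will have these properties.

1. $H(\gamma,t)<q<H(\gamma,B/16)$.
2. If $H(\gamma,t')\le q$ and $w(u)\le t'$, then $u\in S$.
3. The ordinal values of $\mathrm{rk}_S$ on nodes of length $1$ are not bounded below $\lambda$.

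By Kleene's normal form theorem, there are uniformly $z$-computable trees $V_e$ on $2\times\omega$ with the following property. For each $x\in2^\omega$, the set of $e$ whose section $V_e(x)$ is well-founded is $\Pi^1_1(x\oplus z)$-complete. The ranks of these well-founded sections are therefore unbounded in $\omega_1^{x\oplus z}$.

*Suppose $\Omega$ has no $z$-critical jump.* Form $T$ by placing $V_e(0^{(\omega)})$ at the node $\langle e\rangle$, for each $e$. Take $w=0$, $B=1$, $\gamma=\emptyset$ and $t=0$. Since $\Omega\not\equiv0$, we can choose $0<q<H(\emptyset,1/16)$. Properties 1–3 hold.

*Suppose $t$ is a $z$-critical jump.* The functions $H(\gamma,\cdot)$ are nondecreasing and left-continuous. So there are $\gamma$ and $q$ with
$$H(\gamma,t)<q<\lim_{t'\downarrow t}H(\gamma,t').$$
By subadditivity we may perturb $\gamma$ to be rational. Choose $B$ so that $B/16$ exceeds $t$ and all entries of $\gamma$. Property 1 holds. Property 2 will hold for any $(T,w)$, since $H(\gamma,t')\le q$ implies $t'\le t$.

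For a finite or infinite binary sequence $x$, put
$$\mathrm{val}(x)=\frac B{16}\sum_i x(i)2^{-i-1}.$$
Since $t$ is irrational, there is a unique $x^*\in2^\omega$ with $\mathrm{val}(x^*)=t$. The inequality $\mathrm{val}(x)\ge t$ says that no rational above $\mathrm{val}(x)$ belongs to the left cut of $t$. It is therefore a $\Sigma^1_1(z)$ condition on $x$. Let $U$ be a $z$-computable tree on $2\times\omega$ whose branches project onto $\{x:\mathrm{val}(x)\ge t\}$.

Form $T$ by placing at each $\langle e\rangle$ the tree
$$\{(\xi,\eta,\zeta):(\xi,\eta)\in U,\ (\xi,\zeta)\in V_e\}.$$
Give the node $(\xi,\eta,\zeta)$ weight $\mathrm{val}(\xi)$, and give the root of $T$ weight $0$.

The first coordinate $x$ of an infinite branch of $S$ satisfies both $\mathrm{val}(x)\le t$ and $\mathrm{val}(x)\ge t$. So $x=x^*$. Thus $S$ is well-founded above $\langle e\rangle$ whenever $V_e(x^*)$ is well-founded. Moreover, fixing a branch of $U$ over $x^*$ embeds $V_e(x^*)$ into this part of $S$.

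By Spector's theorem [8, Chapter II], if $A\subseteq\omega$ is $\Pi^1_1(z)$ but not $\Delta^1_1(z)$, then $\mathcal O^z$ is hyperarithmetic in $A\oplus z$. Since $x^*$ computes the left cut of $t$, we get $\omega_1^{x^*\oplus z}\ge\omega_2^z$. This proves property 3.

### The structure and its rank

If $\gamma$ is empty, let $M=X$. Otherwise form $M$ by adding the finite set $Y=\{0,\gamma_0,\dots,\gamma_{n-1}\}$, with its usual metric, at distance $B$ from $X$. In that case also add a unary predicate $P$ with modulus $\Delta_P(\delta)=\delta$, where $P(y)=y$ on $Y$ and $P=0$ on $X$. The structure is $z$-computable, and its language is linear and computable.

Choose $m$ with $\Omega(\gamma^\frown(B/16)^{(m)})>q$. Given $\alpha<\lambda$, choose $s\in S$ of length $1$ with $\omega\cdot\alpha\le\mathrm{rk}_S(s)<\infty$. Let
$$\pi=\big(0^{(n)\frown}(0_1)^{(m)},\ \gamma^\frown\{s\}^{(m)}\big).$$
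We show that $r_\alpha(\pi)<q\le r_\infty(\pi)$.

For $u\in S$ extending $s$, extend $f_u$ by the identity on $Y$. Let $\mathcal P_u$ consist of the extensions of $\pi$ by finitely many pairs $(c,f_uc)$. Each such position is covered by $(\gamma,t,\dots,t)$. For coordinates in $X$ this follows from (F1). For coordinates in $Y$, the two entries differ by $\gamma_i$ at an index $i<n$ and agree at later indices. Distances between $X$ and $Y$ are constant. Hence (F3) gives
$$r_\alpha(\pi)\le H(\gamma,t)<q.$$

Suppose that $r_\infty(\pi)<q$. Challenge on the left with each $0_l$ infinitely often. Lemma 2 gives a pair $(a,b)$ with a cover $\delta$ satisfying $\Omega(\delta)\le q$. The predicate $P$ forces $\delta|n\ge\gamma$. By the choice of $m$, some $i_1\in[n,n+m)$ has $\delta_{i_1}<B/16$.

Put $t'=\limsup\delta_i$. By (2), $H(\gamma,t')\le q$, so $t'<B/16$. We can therefore continue with indices $i_1<i_2<\cdots$ such that $a_{i_l}=0_l$ and $\delta_{i_l}<B/16$. Put $g_l=b_{i_l}$, so that $g_1=\{s\}$.

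The assignment $0_l\mapsto g_l$ changes distances by less than $B/8$. Edges of $X$ have lengths in $[B/2,5B/8]$, while every other distance in $M$ is at most $B/16$ or equal to $B$. So $(g_l)$ is a walk without backtracking. Let $\beta$ be the branch given by (F2). Then
$$2w(\beta|(l+1))\le2\|g_{l+1}\|=|d(g_l,g_{l+1})-d(0_l,0_{l+1})|\le\delta_{i_l}+\delta_{i_{l+1}}.$$
Since $w$ is nondecreasing along $\beta$, all its values there are at most $t'$. By property 2, $\beta$ is a branch of $S$ through $s$. This contradicts the choice of $s$.

Thus $\mathrm{SR}_\Omega(M)>\alpha$ for all $\alpha<\lambda$. Together with §3, this gives $\mathrm{SR}_\Omega(M)=\lambda$.

### Critical jumps exist

For $0<\eta\le t$, define
$$h_{t,\eta}(x)=\tfrac12\min(1,x/\eta)+\tfrac12\min(1,(x-t)^+/\eta).\tag{7}$$
This function is $1/(2\eta)$-Lipschitz and equals $x/(2\eta)$ on $[0,\eta]$. That gives subadditivity when one summand is at most $\eta$. On $[\eta,\infty)$ its values lie in $[1/2,1]$, which gives subadditivity in the remaining case. So $h_{t,\eta}$ is a modulus, with $h_{t,\eta}(t)=1/2$ and $h_{t,\eta}(t+\eta)=1$.

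Let $t=\sum_{e\in\mathcal O^z}4^{-e-3}<1/16$. Its left cut is $\Pi^1_1(z)$ and computes $\mathcal O^z$, so $t$ is $z$-critical. The weak modulus
$$\Omega(\delta)=\sup_i h_{t,2^{-i}t}(\delta_i)$$
is bounded by $1$. It is shift-increasing because the functions $h_{t,2^{-i}t}$ increase with $i$. It satisfies $H(\emptyset,t)=1/2$ and $H(\emptyset,t')=1$ for all $t'>t$.

The construction above, with $\gamma=\emptyset$ and $B=1$, now gives a $z$-computable pure metric space of diameter $1$ and rank $\omega_2^z$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

Use the forest $X$ with $T=\omega^{<\omega}$, $w=0$ and $B=1$. Enumerate the nonempty nodes computably, without repetition, as $(s_k)_{k\ge3}$. Put $s=\langle0\rangle$ and $\pi=(0_1,\{s\})$.

Given $\alpha<\omega_1$, choose a well-founded tree $S$ with $\mathrm{rk}_S(s)\ge\omega\cdot\alpha$. In each part the structure is independent of $S$. We choose moduli depending on $S$ so that $r_\alpha(\pi)<r_\infty(\pi)$.

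### Part (a)

Put $\theta_k=(1-2^{-k})/16$, $m_3=1$ and $m_{k+1}=5m_k+4$.

For every $k\ge3$ and $x\in G_{|s_k|}$, attach to $x$ exactly $2m_k+1$ disjoint pendant paths, each with $k$ new vertices. Call these paths the *$k$-whiskers* at $x$; the point $x$ is not part of them. Mark $m_k+1$ of them if $s_k\in x$, and $m_k$ of them otherwise.

The last edge of a marked $k$-whisker has length $1/2+2\theta_k$. All other edges have length $1/2$, and distinct nonadjacent points have distance $1$. This defines a computable discrete metric space $X'$.

Put $j(0)=2$. For $m_k\le i<m_{k+1}$, put $j(i)=k$ if $s_k\in S$, and $j(i)=k-1$ otherwise. The function $j$ is nondecreasing. Using (7), define
$$\varepsilon_i=\theta_{j(i)},\qquad\eta_i=\theta_{j(i)+1}-\theta_{j(i)},\qquad\Omega(\delta)=\sup_i h_{\varepsilon_i,\eta_i}(\delta_i).$$

**We have $r_\alpha(\pi)\le1/2$.** Let $u\in S$ extend $s$. Consider graph automorphisms $F$ of the first $|u|$ levels together with their whiskers that extend $f_u$. Require $F$ to preserve markings, except that for each $s_k\subseteq u$ it changes the marking of exactly one $k$-whisker at each $x\in G_{|s_k|}$. Call these whiskers *exceptional*. Counting shows that such maps exist. It also shows that an exceptional whisker and its image each have the majority marking at their base points.

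Let $\mathcal P_u$ consist of the positions $(\bar c,F\bar c)$, for such $F$, in which no $c_i$ with $i<m_k$ lies on an exceptional $k$-whisker. Then $\pi\in\mathcal P_s$.

The only distances that $F$ changes are those of last edges of exceptional $k$-whiskers, and the change is $2\theta_k$. The endpoints of such an edge occur only at indices $i\ge m_k$, where $\varepsilon_i\ge\theta_k$ because $s_k\in S$. So $(\varepsilon_i)$ covers each member of $\mathcal P_u$, and $r_0\le1/2$ there.

To answer a challenge at index $i$, first lengthen $u$ and extend $F$ so that its domain contains the challenge. Answering by $F$ or $F^{-1}$ works unless $i<m_k$ and the challenge lies on an exceptional $k$-whisker on the left, or on the image of one on the right.

In that case the whisker contains no earlier coordinate on its side. There are $m_k>i$ other $k$-whiskers with the same base point and marking, so one of them also contains no earlier coordinate on that side. Compose $F$, on that side, with the isometry exchanging these two whiskers. The old position is unchanged, and the challenge can now be answered. So (F3) applies.

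**We have $r_\infty(\pi)\ge1$.** Suppose not. The interval $[m_k,m_{k+1})$ has $4m_k+4$ indices. Use $4m_k+2$ of them to challenge on the left with both endpoints of the last edge of every $k$-whisker at $0_{|s_k|}$. Use the other two indices in each interval to ensure that every point of $X'$ is eventually played on both sides.

Lemma 2 gives a cover $\delta$ with $\Omega(\delta)<1$. Hence $\delta_i<\theta_{j(i)+1}<1/16$ for all $i$. It follows that $a_i\mapsto b_i$ is a graph automorphism $F$ of $X'$, with $F(0_1)=\{s\}$. It preserves $X$, which is the set of vertices of infinite degree. It maps the $k$-whiskers at $x$ onto those at $F(x)$.

By (F2) and the well-foundedness of $S$, there is $s_k\notin S$ with $s_k\in F(0_{|s_k|})$. So some unmarked $k$-whisker at $0_{|s_k|}$ is sent to a marked one. This gives $2\theta_k\le\delta_i+\delta_{i'}$ for two indices $i,i'\in[m_k,m_{k+1})$. But $j(i)=j(i')=k-1$, so both summands are below $\theta_k$. This is a contradiction.

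### Parts (b) and (c)

Expand $X$ by unary predicates $P_k$, for $k\ge3$. Let $P_k(x)=1/2$ if $s_k\in x$, and $P_k(x)=0$ otherwise. These predicates are $1$-Lipschitz.

For $u\in S$ extending $s$, let $\mathcal P_u$ consist of the positions $(\bar c,f_u\bar c)$. The only atomic formulas that can take different values on the two sides are the $P_k(x_i)$ with $s_k\in S$. The difference is at most $1/2$.

We shall choose moduli $\Delta_k(t)\ge t$ for the $P_k$, and a weak modulus $\Omega$, such that:

- **(i)** $r_0\le1/48$ on each $\mathcal P_u$;
- **(ii)** the formulas $\frac12d(x_i,x_j)$, and the formulas $P_k(x_i)$ with $s_k\notin S$, respect $\Omega$.

By (i) and (F3), $r_\alpha(\pi)\le1/48$. If $r_\infty(\pi)<1/8$, challenge on the left with $0_2,0_3,\dots$ and use (G1). By (ii), the answers form a walk from $\{s\}$ without backtracking, and no term of the walk contains a node outside $S$. Then (F2) gives an infinite branch of $S$, which is impossible. So $r_\infty(\pi)\ge1/8$, and it remains only to arrange (i) and (ii).

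**For (c),** let $\Omega(\delta)=\sup_i\delta_i$. Put $\Delta_k(t)=24t$ if $s_k\in S$, and $\Delta_k(t)=t$ otherwise. The constant sequence $1/48$ covers each member of $\mathcal P_u$, giving (i). Condition (ii) is immediate.

**For (b),** use the fixed computable moduli
$$\Delta_k(t)=\max\{t,\min(2^{k^2}t,\,2^{-k^2})\}.$$
Let $h=\sup_{s_k\notin S}\Delta_k$. This function is nondecreasing and subadditive, and $t\le h(t)\le\max(t,\sqrt t)$. So it is a modulus. The weak modulus $\Omega(\delta)=\sup_ih(\delta_i)$ is shift-increasing, has no jumps, and satisfies (ii).

For $s_k\in S$, put $t_k=2^{-2k^2}$. Then $\Delta_k(t_k)=2^{-k^2}$, whereas $\Delta_j(t_k)\le2^{-k^2-2k+1}$ for all $j\ne k$. Hence $h(t_k)\le2^{-k^2-2k+1}$.

In Lemma 1, take $2^{k^2-1}$ copies of the constant vector with value $t_k$. They account for a difference of $1/2$ in every formula $P_k(x_i)$, and their $\Omega$-values add up to at most $4^{-k}$. Doing this for the finitely many relevant $k$ gives
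$$r_0\le\sum_{k\ge3}4^{-k}=1/48$$
on $\mathcal P_u$. This is (i), and Theorem C follows. ∎

## References

1. I. Ben Yaacov, M. Doucha, A. Nies and T. Tsankov, *Metric Scott analysis*, Adv. Math. 318 (2017), 46–87.
2. W. Chan and R. Chen, *Bounds on continuous Scott rank*, Proc. Amer. Math. Soc. 148 (2020); arXiv:1908.00179.
3. M. Nadel, *Scott sentences and admissible sets*, Ann. Math. Logic 7 (1974), 267–294.
4. O. Drucker, *Hjorth analysis of general Polish group actions*, arXiv:1512.06369.
5. D. Bejarano, *Definability and Scott rank in separable metric structures*, arXiv:2411.01017.
6. W. Chan, *Bounds on Scott ranks of some Polish metric spaces*, J. Math. Log. 21 (2021); arXiv:1906.04351.
7. A. Törnquist, *The rank problem for metric spaces*, arXiv:2610.22351.
8. G. E. Sacks, *Higher Recursion Theory*, Springer, 1990.
9. M. Makkai, *An example concerning Scott heights*, J. Symbolic Logic 46 (1981), 301–318.
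10. J. F. Knight and J. Millar, *Computable structures of rank $\omega_1^{CK}$*, arXiv:math/0508507.
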